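# Univalence Has a Syntactic Model in Intensional Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A syntactic model justifies an extension of type theory by translating it into the unextended theory, preserving definitional equality. The published translations for function extensionality and for presheaves need a target with definitional proof irrelevance, and we know of none for univalence. We show that every setoid model of Martin-Löf type theory can be replaced by a model in which all equations, including the β- and η-laws, hold definitionally. Closed terms of the new model can be decoded to the old one and back. The construction takes place in intensional type theory with no axioms, no K rule and no strict propositions. It follows that a list of axioms has a syntactic model whenever the target proves the consistency of its finite fragments, and we prove a matching converse. In particular, type theory with univalence has a syntactic model in type theory without it. This translation both preserves and reflects definitional equality and inhabitation.

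## 1 Introduction

Intensional Martin-Löf type theory (MLTT) leaves many useful principles undecided, among them function extensionality and univalence. Such a principle is usually justified by a model built in set theory or in extensional type theory. A *syntactic model* [8] is a more demanding justification. It is a compositional translation of the extended theory into the unextended one which preserves typing and definitional equality, and under which the empty type is provably empty.

Which axioms have a syntactic model in plain MLTT? The question goes back to Hofmann's attempts to interpret extensional concepts in intensional type theory [14]. To our knowledge it has remained open for univalence. We answer it for arbitrary axioms.

### 1.1 Technical Challenges of Syntactic Models

Each of the two requirements is easy to meet separately. We can turn the axioms into hypotheses. This preserves definitional equality, but the empty type becomes $\mathsf{Ax}\to\mathbf 0$, which the target can rarely refute. Or we can formalise a semantic model using setoids. Then the empty type is empty, but equations hold only up to the setoid relations.

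Making a semantic model strict runs into its proof components. A function in a setoid or presheaf model comes with a proof that it respects equality or restriction. The β-law equates two such packages, so it also equates two proofs. The usual remedy is a target in which proofs are definitionally irrelevant [2,3,21]. Without it, every proof must compute in step with the term it accompanies.

### 1.2 Borrowing Definitional Equality

Kaposi, Kovács and Kraus [17] use the *standard model*, which interprets each construction by its counterpart in the host, as a substitute for the syntax. Its equations hold definitionally because they are the host's own equations. They justify the substitution by a displayed model which recovers each term from its interpretation. Their recovery argument is external to the host.

We use the same two steps to strictify an arbitrary model $\mathcal M$. The standard model supplies the equations, and a displayed model recovers the terms of $\mathcal M$. For our purpose the recovery must be internal to the host, and its proofs must themselves be strict.

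The obvious invariant, "this value stands for that term of $\mathcal M$", cannot be used for the strict proofs, because the terms of $\mathcal M$ do not compute. We use instead a binary relation between two copies of the standard model. At function types it says only that related inputs give related outputs, so its proofs are built by abstraction and application. The main lemma shows that this relation already forces a function to be represented in $\mathcal M$.

### 1.3 Contributions

*Preserving definitional equality costs nothing beyond consistency: any axioms which MLTT can prove consistent, fragment by fragment, can be translated away.*

More precisely:

1. We decorate the standard model with maps to and from codes for the terms of a setoid model (Sections 3 and 4).
2. We define the binary relation and prove the definability lemma (Section 5).
3. We obtain a strict model from every setoid model (Theorem 1 in Section 6).
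4. We give a consistency criterion for the existence of syntactic models (Theorem 2) and apply it to univalence (Section 7).

### 1.4 Related Work

Hofmann's setoid interpretations [14] give up either some definitional equalities or some type dependency. Altenkirch [2] obtained a strict one using definitional proof irrelevance. It was later presented as a translation [3] and given a universe [4]. For setoid semantics without the strictness requirement, see [20,23]. Univalent parametricity [25] is a strict translation, but it assumes univalence in the target.

The closest strictification results are Pédrot's presheaf translation [21], whose target has strict propositions with a strict equality type, and the strictified syntax of Kaposi and Pujet [18], which makes laws of the substitution calculus definitional. Our construction applies to any setoid model, covers the β- and η-laws too, and needs no extension of the target.

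Several ingredients are borrowed. Reflection and reification come from normalisation by evaluation [6], in the form given by Coquand [10]. Passing proofs as thunks over a Yoneda-strictified preorder is the technique of call-by-name forcing [16]. The relation follows the parametricity translation [7], and Pédrot and Tabareau [22] used parametricity to restore consistency to a model with junk values. Our definability lemma is related to Friedman's completeness proof [13] and to Hofmann's analysis of binding [15], and it uses a cofinite quantification argument [5]. Theorem 2 is a type-theoretic analogue of the interpretability criterion of Feferman and Orey [12,19], and uses Feferman's device of keeping only the consistent fragments.

## 2 The Involved Theories

There are three theories to keep apart: the **host**, in which models are built; the **object theory**, which is translated; and an informal **metatheory**, used for induction on universe levels and on derivations.

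### 2.1 The Host

The host is intensional MLTT with cumulative universes $\mathsf{Set}_i$, with $\Pi$, $\Sigma$ and $\top$ satisfying their η-laws, and with inductive families and their dependent eliminators. It has no further principles. We write $\equiv$ for its definitional equality and read propositions as types.

### 2.2 The Object Theory

The object theory $\mathbb T$ is a category with families, presented as in [17]. We write $\bullet$ for the empty context, $\Gamma\triangleright A$ for extension, $\mathsf{wk}$ for weakening, $\mathsf v_0$ for the last variable, and $\sigma^\uparrow=(\sigma\circ\mathsf{wk},\mathsf v_0)$. It has $\Pi$-types with mutually inverse $\mathsf{lam}$ and $\mathsf{app}$. It has universes $\mathsf U_i$ whose terms are in natural bijection with the types of level $i$. We leave this bijection and most levels implicit.

Everything else is declared as a sequence of closed constants, with a copy for each choice of levels. The familiar rules with binders are interderivable with these, using $\Pi$ and $\mathsf U$.

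**Records.** There are $\top$ and $\mathsf{tt}$ with the η-law, and $\Sigma,\mathsf{pair},\mathsf{fst},\mathsf{snd}$ with the β- and η-laws.

**Inductive families.** We fix finitely many declarations of the following form. There is a closed type $P$ of parameters. Over $p:P$ there are an index type $I$, a type $\mathsf{Arg}$, a family $\mathsf{Pos}$ over $\mathsf{Arg}$, and maps $\iota:(a:\mathsf{Arg})\to\mathsf{Pos}\,a\to I$ and $\kappa:\mathsf{Arg}\to I$, all built from earlier constants. The declaration adds

$$
\begin{aligned}
X&:(p:P)\to I\to\mathsf U\\
\mathsf{con}&:(p:P)(a:\mathsf{Arg})\big(f:(b:\mathsf{Pos}\,a)\to X\,p\,(\iota\,a\,b)\big)\to X\,p\,(\kappa\,a)\\
\mathsf{elim}&:(p:P)\big(C:(y:I)\to X\,p\,y\to\mathsf U\big)(m)(y:I)(x:X\,p\,y)\to C\,y\,x
\end{aligned}
$$

where the method $m$ has the usual type and

$$
\mathsf{elim}\,p\,C\,m\,(\kappa\,a)\,(\mathsf{con}\,p\,a\,f)=m\,a\,f\,\big(\lambda b.\,\mathsf{elim}\,p\,C\,m\,(\iota\,a\,b)\,(f\,b)\big).\tag{β}
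$$

We display one constructor with one recursive argument. Any finite number of either is allowed, by repeating or omitting the corresponding components. This covers $\mathbf 0$, $\mathsf{Bool}$, $\mathbb N$, $\mathsf{Id}$ and $\mathsf W$. We assume that $\mathbf 0$ is declared.

**Axioms.** Finally there is a possibly infinite list of constants with no equations.

### 2.3 Strict Models and Setoid Models

A *strict model* gives a closed host term for each sort and operator of $\mathbb T$, such that each equation holds up to $\equiv$ when its parameters are host variables. It induces a compositional translation $[\![-]\!]$ which preserves typing and definitional equality. A *syntactic model* is a strict model together with a closed host term of type $\mathsf{Tm}\,\bullet\,[\![\mathbf 0]\!]\to\mathbf 0$.

A *setoid model* $\mathcal M$ has four host types in $\mathsf{Set}_0$, of contexts, substitutions, types and terms, each with an equivalence relation $\approx$. It has boundary maps, such as the type of a term, and a predicate on types for each level. Each operator is a closed host function, defined on arguments whose boundaries match up to $\approx$. All this structure respects $\approx$ and is independent of the matching proofs up to $\approx$. Each equation is proved up to $\approx$.

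Every derivable $t$ then has a value $t^{\mathcal M}$, and definitionally equal terms have provably $\approx$-equal values. If $\mathcal M$ lives in a larger universe, all host levels below are shifted accordingly.

## 3 Worlds and Codes

Fix a setoid model $\mathcal M$, and call its contexts, types and terms *deep*. An *item* is a deep term together with its type. We identify a deep type $S$ with the corresponding item of type $\mathsf U$, and a family $T$ over $S$ with the corresponding item of type $S\to\mathsf U$.

A *world* $w=(\Delta,\nu)$ is a deep context with a finite partial function $\nu$ from natural numbers, called *names*, to items over $\Delta$. A morphism $\theta:(\Delta',\nu')\to(\Delta,\nu)$ is a substitution such that $\nu'(k)$ is defined and $\nu'(k)\approx\nu(k)[\theta]$ whenever $\nu(k)$ is defined. Every world maps to $w_0=(\bullet,\emptyset)$. A name $k$ unused in $w$ can be bound in two ways:

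$$
w+(k:S)=(\Delta\triangleright S,\ \nu[\mathsf{wk}]\cup\{k\mapsto\mathsf v_0\}),\qquad
w+(k:=u)=(\Delta,\ \nu\cup\{k\mapsto u\}).
$$

A *property* is a family of host types indexed by a world and some deep objects over it, with proofs of stability under $\approx$ and under restriction along morphisms. **We read all formulas about properties by Kripke semantics.** Thus $\wedge$ and $\exists$ are read at the current world, while $\to$ and $\forall$ range over all morphisms into it. Quantifiers range over deep objects or over host types, and the latter do not vary with the world. Every such formula defines a property, and intuitionistic reasoning is sound for this reading.

A *code* is a $\mathsf{Set}_0$-valued property of one item. Codes form a type $\mathsf{Code}:\mathsf{Set}_1$. A code $c$ *denotes* $u$, written $c\Downarrow u$, if $\forall v.\ c(v)\leftrightarrow v\approx u$. So a code denotes at most one item. We use three kinds of codes.

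- A name $k$ is used as the code "$\nu(k)$ is defined and $\nu(k)\approx v$".
- Let $F$ be a deep operation on tuples of items satisfying a typing condition, which respects $\approx$ and commutes with substitution. Examples are a fully applied constant, $\Pi$, and application $(S,T,t,u)\mapsto t\,u$. Then $F^\circ(\vec c)$ holds of $v$ if $\vec c$ denote some $\vec u$ satisfying the condition and $v\approx F(\vec u)$.
- For a code $\alpha$ and $\varphi:\mathbb N\to\mathsf{Code}$, the code $\mathsf{lam}^\circ(\alpha,\varphi)$ holds of $v$ if $v\approx\mathsf{lam}\,t$ for some deep type $S$ and some item $t$ over $\Delta\triangleright S$ such that

$$
\alpha\Downarrow S\qquad\text{and}\qquad\forall k\,(u:S).\ k\Downarrow u\to\varphi\,k\Downarrow t[u].\tag{1}
$$

**Lemma 1.** *If $\vec c\Downarrow\vec u$ and $F(\vec u)$ is defined, then $F^\circ(\vec c)\Downarrow F(\vec u)$. If (1) holds, then $\mathsf{lam}^\circ(\alpha,\varphi)\Downarrow\mathsf{lam}\,t$.*

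*Proof.* In each case we need uniqueness of the witnesses, at any later world $w$. For $F^\circ$ this is uniqueness of denotations. For $\mathsf{lam}^\circ$, the type $S$ is determined by $\alpha$. Choose an unused name $k$. At $w+(k:S)$ the code $\varphi\,k$ denotes $t$, which is therefore determined as well. □

## 4 The Decoration of the Standard Model

A *decorated type* $A$ of level $i$ consists of a carrier $|A|:\mathsf{Set}_{i+1}$, a code $\ulcorner A\urcorner$, two functions

$$
{\uparrow}:\mathsf{Code}\to|A|,\qquad{\downarrow}:|A|\to\mathsf{Code},
$$

and, for each $a:|A|$, a $\mathsf{Set}_{i+1}$-valued property $a\Vdash u$ of items, read "$a$ realises $u$". No laws are imposed. We say that $A$ is *valid for* a deep type $S$ if the following hold.

- **(V1)** $\ulcorner A\urcorner\Downarrow S$.
- **(V2)** If $a\Vdash u$, then $u:S$ and ${\downarrow}a\Downarrow u$.
- **(V3)** If $c\Downarrow u$ and $u:S$, then ${\uparrow}c\Vdash u$.

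An element of a valid type realises at most one item. For a family $B$ of decorated types over $|A|$, we say that $(A,B)$ is valid for $(S,T)$ if $A$ is valid for $S$ and $a\Vdash u$ implies that $B\,a$ is valid for $T\,u$. Put

$$
\hat B=\mathsf{lam}^\circ(\ulcorner A\urcorner,\ \lambda k.\,\ulcorner B({\uparrow}k)\urcorner).
$$

### 4.1 The Type Formers

In the clauses for $\Pi$ and $\Sigma$, each operation $F^\circ$ takes $\ulcorner A\urcorner$ and $\hat B$ as its first two arguments, which we omit. The codes of the two types are $\Pi^\circ$ and $\Sigma^\circ$.

**Functions.** The carrier is $(a:|A|)\to|B\,a|$, and

$$
{\uparrow}c=\lambda a.\,{\uparrow}\mathsf{app}^\circ(c,{\downarrow}a),\qquad
{\downarrow}f=\mathsf{lam}^\circ(\ulcorner A\urcorner,\ \lambda k.\,{\downarrow}(f({\uparrow}k))).
$$

We put $f\Vdash t$ if $\ulcorner A\urcorner,\hat B$ denote some $S,T$ with $t:\Pi\,S\,T$ and

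$$
\forall a\,(u:S).\ a\Vdash u\to f\,a\Vdash t\,u.\tag{2}
$$

**Pairs.** The carrier is $(a:|A|)\times|B\,a|$, with ${\uparrow}c=({\uparrow}\mathsf{fst}^\circ c,\ {\uparrow}\mathsf{snd}^\circ c)$ and ${\downarrow}(a,b)=\mathsf{pair}^\circ({\downarrow}a,{\downarrow}b)$. We put $(a,b)\Vdash t$ if $\ulcorner A\urcorner,\hat B$ denote some $S,T$ with $t:\Sigma\,S\,T$ and

$$
a\Vdash\mathsf{fst}\,t\ \wedge\ b\Vdash\mathsf{snd}\,t.\tag{3}
$$

**Unit.** The carrier is $\top$ and the code is $\top^\circ$. Its element reifies to $\mathsf{tt}^\circ$ and realises exactly $\mathsf{tt}$.

**Inductive families.** Let $p$ be an element of the interpretation of $P$, and write $I,\mathsf{Arg},\mathsf{Pos},\iota,\kappa$ for the interpretations of these at $p$. Put $\pi={\downarrow}p$. The carriers $|X\,p\,y|$ form a host inductive family over $y:|I|$. Its constructors are $\mathsf{con}\,a\,f$ at index $\kappa\,a$, and $\mathsf{ne}\,c$ at every index, for $c:\mathsf{Code}$. We set

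$$
\begin{gathered}
\ulcorner X\,p\,y\urcorner=X^\circ(\pi,{\downarrow}y),\qquad{\uparrow}c=\mathsf{ne}\,c,\qquad{\downarrow}(\mathsf{ne}\,c)=c,\\
{\downarrow}(\mathsf{con}\,a\,f)=\mathsf{con}^\circ\big(\pi,\ {\downarrow}a,\ \mathsf{lam}^\circ(\ulcorner\mathsf{Pos}\,a\urcorner,\lambda k.\,{\downarrow}(f({\uparrow}k)))\big).
\end{gathered}
$$

Realisation is defined by recursion, with the deep objects ranging over well-typed instances:

$$
\begin{aligned}
\mathsf{ne}\,c\Vdash v&\iff\exists\bar p\,\bar y.\ \pi\Downarrow\bar p\ \wedge\ {\downarrow}y\Downarrow\bar y\ \wedge\ v:X\,\bar p\,\bar y\ \wedge\ c\Downarrow v,\\
\mathsf{con}\,a\,f\Vdash v&\iff\exists\bar p\,u\,t.\ \pi\Downarrow\bar p\ \wedge\ a\Vdash u\ \wedge\ v\approx\mathsf{con}\,\bar p\,u\,t\ \wedge\ \forall b\,s.\ b\Vdash s\to f\,b\Vdash t\,s.
\end{aligned}
$$

**Universes.** We need to remember how a type was built. Let $\mathsf{Shape}$ be the inductive family over decorated types of level $i$ with these constructors:

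- $\mathsf{leaf}$, for any decorated type;
- one each for $\top$ and for the universe of level $i-1$, where levels permit;
- one each for $\Pi\,A\,B$ and $\Sigma\,A\,B$, taking shapes of $A$ and of every $B\,a$;
- one for each family $X$, taking shapes of $\mathsf{Arg}$ and of every $\mathsf{Pos}\,a$.

Different choices of levels give different constructors. The decorated type $X\,p\,y$ depends on $p$ only through a code, some decorated types and maps between their carriers. Its shape constructor is generic in these, so no induction-induction is involved.

Let $\mathbb U_i$ be the type of decorated types of level $i$ equipped with a shape. The formers above act on $\mathbb U$ by attaching their own shape. The decorated type $\mathsf U_i$, of level $i+1$, has carrier $\mathbb U_i$, code $\mathsf U_i^\circ$ and ${\downarrow}A=\ulcorner A\urcorner$. We put $A\Vdash S$ if $S$ is a deep type of level $i$ for which $A$ is valid. The element ${\uparrow}c$ has shape $\mathsf{leaf}$, carrier $\mathsf{Code}$, code $c$, identity functions for ${\uparrow}$ and ${\downarrow}$, and

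$$
d\Vdash v\iff\exists S.\ c\Downarrow S\ \wedge\ v:S\ \wedge\ d\Downarrow v.
$$

These definitions proceed by external recursion on $i$.

**Lemma 2.** *The types $\top$ and $\mathsf U_i$ are valid for their deep namesakes. If $(A,B)$ is valid for $(S,T)$, then $\Pi\,A\,B$ and $\Sigma\,A\,B$ are valid for $\Pi\,S\,T$ and $\Sigma\,S\,T$. Realising a term $t$ of one of these deep types is equivalent to (2) or (3), respectively.*

*Proof.* For $\top$, (V3) is the deep η-law. For $\mathsf U_i$, (V2) is (V1) of the realiser. For (V3), if $c\Downarrow S$ then ${\uparrow}c$ satisfies all three conditions for $S$ by definition.

If $k\Downarrow u:S$, then ${\uparrow}k\Vdash u$, so $\ulcorner B({\uparrow}k)\urcorner\Downarrow T\,u$. By Lemma 1, $\hat B\Downarrow T$. This gives (V1), and the last claim follows from uniqueness of denotations.

Suppose $f\Vdash t$. Whenever $k\Downarrow u:S$ we have $f({\uparrow}k)\Vdash t\,u$, so ${\downarrow}(f({\uparrow}k))\Downarrow t\,u$. Lemma 1 and the deep η-law give ${\downarrow}f\Downarrow t$. Next suppose $c\Downarrow t$ and $a\Vdash u$. Then $\mathsf{app}^\circ(c,{\downarrow}a)\Downarrow t\,u$, and (V3) for $B\,a$ gives $({\uparrow}c)\,a\Vdash t\,u$.

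For pairs, apply (V2) or (V3) first to $A$ and then to $B\,a$, and use the deep η-law for (V2). □

### 4.2 The Data Model

The *data model* is the standard model over $\mathbb U$. Contexts are host types and substitutions are functions. Types over $\Gamma$ are maps $A:\Gamma\to\mathbb U_i$, and terms are elements of $(\gamma:\Gamma)\to|A\,\gamma|$. Context extension is $\Sigma$. Abstraction, application, pairing, projections and $\mathsf{con}$ are those of the host.

The eliminator is defined by recursion. On $\mathsf{con}\,a\,f$ it is given by equation (β), and otherwise by

$$
\mathsf{elim}\,p\,C\,m\,y\,(\mathsf{ne}\,c)={\uparrow}\,\mathsf{elim}^\circ({\downarrow}p,{\downarrow}C,{\downarrow}m,{\downarrow}y,c).
$$

An axiom $\mathsf{ax}$ is interpreted as ${\uparrow}\mathsf{ax}^\circ$ at the interpretation of its type.

This is a strict model. Every former acts pointwise in $\gamma$, so the substitution laws hold. The remaining equations are β- and η-laws of the host. Write $[\![-]\!]_0$ for its interpretation. We extend realisation to environments componentwise, writing $\gamma\Vdash\theta$.

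**Lemma 3 (adequacy).** *For every derivable type $A$, term $t$ and substitution $\sigma$ in a context $\Gamma$, the host proves that $\gamma\Vdash\theta$ implies*

$$
[\![A]\!]_0\gamma\ \text{is valid for}\ A^{\mathcal M}[\theta],\qquad
[\![t]\!]_0\gamma\Vdash t^{\mathcal M}[\theta],\qquad
[\![\sigma]\!]_0\gamma\Vdash\sigma^{\mathcal M}\circ\theta.
$$

*Proof.* We use induction on the sequence of constants and, for each initial segment, on derivations. The substitution calculus is immediate. Conversion is harmless because both models validate the equations. Lemma 2 covers $\Pi$, $\mathsf U$ and the records, and (V3) covers the axioms. By (2), it remains to treat $X$, $\mathsf{con}$ and $\mathsf{elim}$ on realised arguments. Let $p\Vdash\bar p$. The lemma is already available for $I,\mathsf{Arg},\mathsf{Pos},\iota,\kappa$.

*The type.* Let $y\Vdash\bar y$. Conditions (V1) and (V3) for $X\,p\,y$ follow from Lemma 1 and the definitions. We prove (V2) by induction on the element, for all $y\Vdash\bar y$. The case $\mathsf{ne}\,c$ is immediate. Suppose that $\mathsf{con}\,a\,f$ realises $\mathsf{con}\,\bar p\,u\,t$, with $a\Vdash u$. Its index $\kappa\,a$ realises both $\bar y$ and $\kappa\,u$, so the deep term has the required type. If a name $k$ denotes $s:\mathsf{Pos}\,u$, then $\iota\,a\,({\uparrow}k)\Vdash\iota\,u\,s$, and the induction hypothesis gives ${\downarrow}(f({\uparrow}k))\Downarrow t\,s$. Two uses of Lemma 1 conclude.

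*The constructor.* This is the defining clause of $\Vdash$ together with (2).

*The eliminator.* Let $C,m,y,x$ realise $\bar C,\bar m,\bar y,\bar x$, and use induction on $x$. If $x=\mathsf{ne}\,c$, the code in the definition of $\mathsf{elim}$ denotes the deep elimination, by (V2) and Lemma 1. So (V3) for $C\,y\,x$ applies. If $x=\mathsf{con}\,a\,f$, then $\bar x\approx\mathsf{con}\,\bar p\,u\,t$ with $a\Vdash u$ and $f\Vdash t$. By the induction hypothesis and (2), the function of recursive calls realises its deep counterpart. Apply $m\Vdash\bar m$ and the deep equation (β). □

The data model is not yet what we want, since every type has the elements ${\uparrow}c$. The next section restricts to the elements which come from $\mathcal M$.

## 5 The Relation Between Two Copies

Put $w'\preccurlyeq w:=(z:\mathsf{World})\to\mathsf{Hom}(z,w')\to\mathsf{Hom}(z,w)$. This type is inhabited exactly when $\mathsf{Hom}(w',w)$ is. Its identity and composition are those of functions, so they are definitionally unital and associative. For any family $Q$ over worlds, define the type of *thunks* and their restriction by

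$$
\Box Q\,w:=(w':\mathsf{World})\to w'\preccurlyeq w\to Q\,w',\qquad e\cdot g:=\lambda h.\,e\,(g\circ h),
$$

leaving world arguments implicit. Then $\Box Q$ is a property, even when $Q$ is not. If $Q$ is a property, it is logically equivalent to $\Box Q$.

Let $A,A':\mathbb U_i$, $a:|A|$ and $a':|A'|$. Write $a\asymp a'$ if $a$ and $a'$ realise a common item. We define a host type $R_w(a,a')$ by recursion on the shape of $A$ and cases on the shape of $A'$. We write $a\sim_w a'$ for its thunks. When both shapes have the same constructor, the clauses are:

$$
\begin{array}{lll}
\top:&R_w(\mathsf{tt},\mathsf{tt})&:=\top\\
\mathsf U_j:&R_w(B,B')&:=(B,B')\text{ is good at }w\\
\Pi:&R_w(f,f')&:=(a)(a')\to a\sim_w a'\to R_w(f\,a,f'a')\\
\Sigma:&R_w((a,b),(a',b'))&:=R_w(a,a')\times R_w(b,b')\\
X:&R_w(\mathsf{con}\,a\,f,\mathsf{con}\,a'f')&:=R_w(a,a')\times\big((b)(b')\to b\sim_w b'\to R_w(f\,b,f'b')\big).
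\end{array}
$$

The last clause is part of an inner recursion on the left element. There, two different constructors of the declaration give $\mathbf 0$. If either element is $\mathsf{ne}\,c$, we take $\asymp$ at $w$. We also take $\asymp$ for leaves and for shapes with different constructors.

A pair $(A,A')$ is *good* if the following hold.

- **(G1)** $A$ and $A'$ are valid for a common deep type.
- **(G2)** If $a\sim a'$, then $a\asymp a'$.
- **(G3)** If $c\Downarrow u$, then $a'\Vdash u$ implies ${\uparrow}c\sim a'$, and $a\Vdash u$ implies $a\sim{\uparrow}c$.

Goodness at level $j$ uses $R$ at level $j$, and $R$ at level $j+1$ uses goodness at level $j$. So the definition is well founded. Note that $R$ depends only on the data model, never on a proof of relatedness.

Unfolding thunks, $f\sim f'$ is equivalent to the Kripke formula $\forall a\,a'.\ a\sim a'\to f\,a\sim f'a'$. The other clauses likewise hold with $\sim$ in place of $R$. We use these equivalences freely.

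**Lemma 4 (definability).** *Let $(A,A')$ be good, and let $(A,B)$ and $(A',B')$ both be valid for $(S,T)$. Let $f:|\Pi\,A\,B|$ and $f':|\Pi\,A'B'|$ be such that $a\sim a'$ implies $f\,a\asymp f'a'$. Then $f\asymp f'$.*

*Proof.* Here we make the worlds explicit. Suppose the hypotheses hold at $w$. For a name $k$ unused in $w$, put $w_k=w+(k:S)$. At $w_k$ the name $k$ denotes $\mathsf v_0$, so ${\uparrow}k\sim{\uparrow}k$ by (V3) and (G3). Hence $f({\uparrow}k)$ and $f'({\uparrow}k)$ realise a common item $t_k$, which has type $T$ by (V2).

*Claim.* Let $\theta:w'\to w$, let $k$ be unused in $w'$, and let $a\Vdash u$ at $w'$. Then $f\,a\Vdash t_k[\theta,u]$ at $w'$. The same holds for $f'$.

Since ${\downarrow}a\Downarrow u$, (G3) gives $a\sim{\uparrow}{\downarrow}a$. So $f\,a$ realises some item $v$ at $w'$. Let $w''=w'+(k:=u)$. There are morphisms

$$
\mathsf{id}:w''\to w',\qquad(\theta,u):w''\to w_k.
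$$

At $w''$ the name $k$ denotes $u$, so $a\sim{\uparrow}k$. Thus $f\,a$ and $f'({\uparrow}k)$ realise a common item at $w''$. By restriction, the former realises $v$ and the latter realises $t_k[\theta,u]$. Both lie in valid types, so $v\approx t_k[\theta,u]$. The worlds $w''$ and $w'$ have the same deep context, so this equation holds at $w'$. The argument for $f'$ is symmetric. This proves the claim.

Now let $k\neq l$ be unused in $w$. Apply the claim with $w'=w_l$, $\theta=\mathsf{wk}$, $a={\uparrow}l$ and $u=\mathsf v_0$. It shows that $f({\uparrow}l)$ realises $t_k$, so $t_k\approx t_l$. Call this common item $t$. Every $w'$ has an unused name, so the claim holds for $t$ without any condition on names. By (2), both $f$ and $f'$ realise $\mathsf{lam}\,t$. □

**Lemma 5.** *The pairs $(\top,\top)$ and $(\mathsf U_j,\mathsf U_j)$ are good. Suppose that $(A,A')$ is good and that $a\sim a'$ implies that $(B\,a,B'a')$ is good. Then $(\Pi\,A\,B,\ \Pi\,A'B')$ and $(\Sigma\,A\,B,\ \Sigma\,A'B')$ are good.*

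*Proof.* The case of $\top$ is immediate.

For $\mathsf U_j$, (G2) is (G1) of the related types. For (G3), let $c\Downarrow S$ and let $D$ be valid for $S$. Then ${\uparrow}c$ is valid for $S$ and is a leaf. So between ${\uparrow}c$ and $D$, in either order, $\sim$ is equivalent to $\asymp$. For such a pair (G2) is trivial, and (G3) follows from (V2) and (V3).

Now let $A,A'$ be valid for $S$. Apply Lemma 4 to $B$ and $B'$, viewed as functions into the constant family $\mathsf U_j$. It gives one deep family $T$ such that $(A,B)$ and $(A',B')$ are both valid for $(S,T)$. Lemma 2 then gives (G1) for $\Pi$ and $\Sigma$.

For $\Pi$, suppose $f\sim f'$. Then $a\sim a'$ implies $f\,a\asymp f'a'$, by (G2) for $(B\,a,B'a')$. So Lemma 4 gives (G2). For (G3), let $c\Downarrow t$, $f'\Vdash t$ and $a\sim a'$. The arguments realise a common $u$. Hence $\mathsf{app}^\circ(c,{\downarrow}a)\Downarrow t\,u$ and $f'a'\Vdash t\,u$. By (G3) for $(B\,a,B'a')$ we get $({\uparrow}c)\,a\sim f'a'$. The other half is symmetric.

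For $\Sigma$, (G2) follows from (G2) for the two components and (3). For (G3), let $c\Downarrow t$ and $(a',b')\Vdash t$, and write ${\uparrow}c=(a,b)$. Then $a\sim a'$ by (G3) for $(A,A')$. So $(B\,a,B'a')$ is good, and its (G3) gives $b\sim b'$. The other half is again symmetric. □

## 6 The Strictification Result

We now equip each component of the data model with a *relational part*. Arguments $w,\gamma,\gamma'$ are left implicit.

### 6.1 Substitutions, Functions and Universes

A context of the new model $\mathcal S$ is a host type $\Gamma$ with a family $\Gamma^R_w(\gamma,\gamma')$. Substitutions $\sigma$, types $A$ and terms $t$ are those of the data model, paired with functions which send a thunk $e:\Box\Gamma^R(\gamma,\gamma')\,w$ to

$$
\sigma^Re:\Delta^R_w(\sigma\gamma,\sigma\gamma'),\qquad
A^Re:(A\gamma,A\gamma')\text{ is good at }w,\qquad
t^Re:R_w(t\gamma,t\gamma').
$$

The empty context has relation $\top$, and $(\Gamma\triangleright A)^R_w$ is the product of $\Gamma^R_w$ and $R_w$. For any component $t$, put

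$$
t^\dagger e:=\lambda g.\,t^R(e\cdot g),\qquad\langle e,r\rangle:=\lambda g.\,(e\,g,\ r\,g).
$$

The relational parts of the operators are as follows. The line for $t[\sigma]$ also defines substitution in types.

$$
\begin{aligned}
\mathsf{id}^Re&:=e\,\mathsf{id}&\epsilon^Re&:=\mathsf{tt}\\
(\sigma\circ\delta)^Re&:=\sigma^R(\delta^\dagger e)&t[\sigma]^Re&:=t^R(\sigma^\dagger e)\\
\mathsf{wk}^Re&:=\mathsf{fst}\,(e\,\mathsf{id})&\mathsf v_0^Re&:=\mathsf{snd}\,(e\,\mathsf{id})\\
(\sigma,t)^Re&:=(\sigma^Re,\ t^Re)&(\mathsf{lam}\,t)^Re&:=\lambda a\,a'\,r.\ t^R\langle e,r\rangle
\end{aligned}
$$

$$
\begin{aligned}
(\mathsf{app}\,t)^Re&:=t^R\,(\lambda g.\,\mathsf{fst}(e\,g))\ a\ a'\ (\lambda g.\,\mathsf{snd}(e\,g))\\
(\Pi\,A\,B)^Re&:=\mathsf{pi}\ (A^\dagger e)\ \big(\lambda g\,a\,a'\,r.\ B^R\langle e\cdot g,r\rangle\big).
\end{aligned}
$$

In the clause for $\mathsf{app}$, the values $a,a'$ are the last components of the two environments. The term $\mathsf{pi}$ is the closed host term which proves the $\Pi$ case of Lemma 5. The relational part of $\mathsf U_j$ ignores $e$ and is also given by Lemma 5.

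The η-laws of the host give the following definitional equalities:

$$
\begin{gathered}
e\cdot\mathsf{id}\equiv e,\qquad(e\cdot g)\cdot h\equiv e\cdot(g\circ h),\\
\mathsf{id}^\dagger e\equiv e,\qquad(t^\dagger e)\,\mathsf{id}\equiv t^Re,\qquad(t^\dagger e)\cdot g\equiv t^\dagger(e\cdot g),\\
(\sigma^\uparrow)^\dagger\langle e,r\rangle\equiv\langle\sigma^\dagger e,r\rangle.
\end{gathered}
$$

The second line yields $(\sigma\circ\delta)^\dagger e\equiv\sigma^\dagger(\delta^\dagger e)$. The category laws and the functoriality of substitution follow. The laws of the empty context and of context extension then reduce to those of $\top$ and $\Sigma$ in the host.

The operators $\mathsf{lam}$ and $\mathsf{app}$ are mutually inverse because a thunk of pairs is the pairing of its two projections. The third line gives the substitution laws of $\mathsf{lam}$ and $\Pi$. In the latter, both sides apply $\mathsf{pi}$ to the same arguments, so the body of $\mathsf{pi}$ plays no role. Finally, $\mathsf{Tm}\,\Gamma\,\mathsf U_j\equiv\mathsf{Ty}_j\,\Gamma$, so the bijection for universes is the identity.

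### 6.2 The Constants

A constant $K$ needs a proof of $R_w(K,K)$ for every $w$. Its relational part ignores $e$, so it is stable under substitution. Since application computes as

$$
(t\,u)^Re\equiv t^Re\ (u\gamma)\ (u\gamma')\ (u^\dagger e),
$$

we describe a constant by its action on the thunks of its arguments. We treat the constants in order of declaration. At each stage, every expression in earlier constants already has a relational part.

**Records.** The type formers use Lemma 5, and $\mathsf{tt}$ has relational part $\mathsf{tt}$. On thunks $r_a,r_b$ for the components, $\mathsf{pair}$ returns $(r_a\,\mathsf{id},r_b\,\mathsf{id})$. On a thunk $r$, the projections return the components of $r\,\mathsf{id}$. All equations follow from $(t^\dagger e)\,\mathsf{id}\equiv t^Re$ and the corresponding host laws.

**The family $X$.** Given $p\sim p'$ and $y\sim y'$, we must show that $(X\,p\,y,\ X\,p'y')$ is good. By (G2) for $P$ and $I$, the parameters realise a common $\bar p$ and the indices realise a common $\bar y$. So (G1) follows from Lemma 3. Since ${\uparrow}c=\mathsf{ne}\,c$, the relation in (G3) is $\asymp$, and (G3) follows from (V2) and (V3).

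We prove (G2) by induction on the left element, for all indices and all right elements. Only the case $\mathsf{con}\,a\,f\sim\mathsf{con}\,a'f'$ needs an argument. Here $a\sim a'$, so $a$ and $a'$ realise a common $u$, and the pair $(\mathsf{Pos}\,a,\mathsf{Pos}\,a')$ is good. By Lemma 3, the domain and codomain of $f$ are valid for $\mathsf{Pos}\,u$ and $\lambda s.\,X\,\bar p\,(\iota\,u\,s)$, and the same holds for $f'$. If $b\sim b'$, then $f\,b\asymp f'b'$ by the induction hypothesis. Lemma 4 gives a term $t$ realised by both $f$ and $f'$. So both elements realise $\mathsf{con}\,\bar p\,u\,t$.

**The constructor.** On thunks $r_a,r_f$, it returns $(r_a\,\mathsf{id},r_f\,\mathsf{id})$. This has the right type by the definition of $R$.

**The eliminator.** We are given two copies of $p,C,m,y,x$, a world $w$, and thunks $r_p,r_C,r_m,r_y,r_x$. We must prove $R_w$ of the two eliminations. We use recursion on $x$ and cases on $x'$, generalising over the indices, the world and the thunks.

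*Different constructors of the declaration.* Then $r_x\,\mathsf{id}:\mathbf 0$.

*One of $x,x'$ is $\mathsf{ne}\,c$.* The types of the five arguments use only earlier constants, so they form good pairs. By (G2), the two argument lists realise one deep list, which is well typed by Lemma 3 and (V2). By Lemma 3, both eliminations realise its deep elimination $v$. One of them has the form ${\uparrow}d$, where $d\Downarrow v$ by (V2) and Lemma 1. The pair $(C\,y\,x,\ C'y'x')$ is good, by $r_C$, $r_y$ and $r_x$. Its (G3) gives a thunk, which we evaluate at $\mathsf{id}$.

*The elements are $\mathsf{con}\,a\,f$ and $\mathsf{con}\,a'f'$.* Put $r_a=\lambda g.\,\mathsf{fst}(r_x\,g)$ and $r_f=\lambda g.\,\mathsf{snd}(r_x\,g)$. Regard the right-hand side of (β) as a term in the context $p,C,m,a,f$. We return its relational part, evaluated at the thunk assembled from $r_p,r_C,r_m,r_a,r_f$. This expression uses the relational part of $\mathsf{elim}$ only with $f\,b$ as left element, so the recursion is structural. It has the required type because (β) holds definitionally in the data model.

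To check (β) itself, work in the context $p,C,m,a,f$ with a thunk $e$. On the left-hand side we have $r_x\equiv\langle a^\dagger e,f^\dagger e\rangle$. So the thunk assembled in the last case is $e$, by η, and the left-hand side unfolds to the right-hand side. All other instances follow by substitution.

**Axioms.** The type of $\mathsf{ax}$ forms a good pair with itself, and Lemma 3 identifies the deep type for which it is valid. By (V3) and (G3), ${\uparrow}\mathsf{ax}^\circ\sim{\uparrow}\mathsf{ax}^\circ$. There are no equations to check.

This completes the construction of the strict model $\mathcal S$. Write $[\![-]\!]$ for its interpretation, whose data part is $[\![-]\!]_0$.

**Theorem 1.** *For every setoid model $\mathcal M$ of $\mathbb T$ there is a strict model $\mathcal S$ of $\mathbb T$, with host functions $\mathsf{dec}$ and $\mathsf{enc}$, such that the host proves the following.*

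- **(S1)** *$\mathsf{dec}$ sends a closed type $A$ of $\mathcal S$ to a closed type of $\mathcal M$, and a closed term of $A$ to a closed term of $\mathsf{dec}\,A$.*
- **(S2)** *$\mathsf{enc}$ sends a closed term $u$ of $\mathsf{dec}\,A$ to a closed term of $A$, and $\mathsf{dec}(\mathsf{enc}\,u)\approx u$.*
- **(S3)** *For each derivable closed type $A$ and closed term $t$, we have $\mathsf{dec}[\![A]\!]\approx A^{\mathcal M}$ and $\mathsf{dec}[\![t]\!]\approx t^{\mathcal M}$.*

*Proof.* We work at the world $w_0$. The relational part of $A$ shows that $(A,A)$ is good. Let $\mathsf{dec}\,A$ be the deep type given by (G1). The relational part of a closed term $t$ gives $t\sim t$. Let $\mathsf{dec}\,t$ be the item given by (G2). It has type $\mathsf{dec}\,A$ by (V2).

For a closed deep term $u$, let $u^\circ$ be its code as a nullary operation. Put $\mathsf{enc}\,u={\uparrow}u^\circ$, with relational part given by (V3) and (G3). These apply at all worlds, since every world maps to $w_0$. The element ${\uparrow}u^\circ$ realises both $u$ and its own decoding, which proves (S2). In the same way, (S3) follows from Lemma 3 and uniqueness of denotations. □

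Open types and terms are covered by abstracting over their context, which is injective by the β- and η-laws.

## 7 Case Studies

### 7.1 Provably Consistent Axioms

Suppose that the sorts, operators and equations of $\mathbb T$ are enumerated primitive recursively, each after those needed to state it. Let $\mathbb T_0\subseteq\mathbb T_1\subseteq\cdots$ be the finite initial segments which contain $\mathbf 0$. Code expressions and derivations by natural numbers. Let $\mathsf{Cons}(n)$ be the host type stating that $\mathbb T_n$ derives no closed term of $\mathbf 0$.

**Theorem 2.**

1. *Suppose that the host proves $\mathsf{Cons}(n)$ for each numeral $n$. Then $\mathbb T$ has a syntactic model. Moreover, two terms of the same type are definitionally equal exactly when their translations are. A closed type $A$ is inhabited in $\mathbb T$ exactly when $\mathsf{Tm}\,\bullet\,[\![A]\!]$ has a closed inhabitant in the host.*
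2. *Suppose that $\mathbb T$ has a syntactic model. Then for each $n$ there is a finite fragment of the host whose consistency, provably in the host, implies $\mathsf{Cons}(n)$.*

The second part is a converse to the first, by the standard fact that a universe hierarchy proves the consistency of each of its finite fragments.

*Proof.* (1) Call a judgement *safe* if it comes with a number $n$, a proof of $\mathsf{Cons}(n)$ and a derivation in $\mathbb T_n$. Let $\mathcal M$ consist of expressions which, together with their boundaries, are safely well formed. Let $\approx$ be safe equality.

Finitely many safe judgements are derivable in one consistent fragment, since the largest of their indices is one of the indices. Each particular operator or equation belongs to $\mathbb T_n$ for some numeral $n$, and we have a closed proof of $\mathsf{Cons}(n)$. So safe judgements are closed under each rule, and $\mathcal M$ is a setoid model. In it, $t^{\mathcal M}$ is the expression $t$ up to $\approx$.

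Apply Theorem 1. An element of $\mathsf{Tm}\,\bullet\,[\![\mathbf 0]\!]$ decodes to a safe derivation of a closed term of $\mathbf 0$. This contradicts the consistency proof which that derivation carries. So $\mathcal S$ is a syntactic model.

Preservation of equality and inhabitation holds in every strict model. For reflection of equality we may assume that $t$ and $u$ are closed. If $[\![t]\!]\equiv[\![u]\!]$, then (S3) gives a closed host proof of $t^{\mathcal M}\approx u^{\mathcal M}$. By canonicity of the host [10], the number coding its derivation evaluates to a numeral, which codes an actual derivation of $t=u$. Likewise, decoding a closed inhabitant of $\mathsf{Tm}\,\bullet\,[\![A]\!]$ yields an actual derivation of a term of $A$.

(2) The restriction of a syntactic model to $\mathbb T_n$ consists of finitely many closed host terms and finitely many definitional equalities. These, and the refutation of $\mathsf{Tm}\,\bullet\,[\![\mathbf 0]\!]$, are derivable in a finite fragment of the host. Replace each rule in a $\mathbb T_n$-derivation by the corresponding instance of one of these derivations. This is a primitive recursive transformation, verifiable by induction in the host. It turns a derivation of $\mathbf 0$ in $\mathbb T_n$ into one in that fragment. □

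### 7.2 Univalence

Let $\mathbb T$ have $\mathbf 0$, $\mathsf{Bool}$, $\mathbb N$, $\mathsf{Id}$ and $\mathsf W$, with a univalence axiom for each universe. We use one known result:

> For each $n$, MLTT with W-types and a hierarchy of universes proves $\mathsf{Cons}(n)$.

This is the content of the analysis of the strength of univalence, for which see Rathjen [24]. The cubical set model, which has identity types with a definitional computation rule [9,11], can be built for each finite fragment in constructive set theory with finitely many inaccessible sets. Such a set theory has a model in MLTT with finitely many further universes [1,24].

**Corollary 1.** *MLTT with univalence has a syntactic model in intensional MLTT without axioms. The translation preserves and reflects definitional equality and inhabitation.*

*Proof.* Apply Theorem 2(1) to the result just quoted. □

Univalence implies function extensionality, so this translation also justifies function extensionality without definitional proof irrelevance.

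### 7.3 Reading Back a Shallow Embedding

Take $\mathcal M$ to be the term model of $\mathbb T$, with no safety condition. Then $\mathcal S$ can be used as a shallow embedding in the sense of [17], since all its equations hold by reflexivity. In addition, $\mathsf{dec}$ is a host function from its closed terms to the deep syntax. So even a propositional equality between $[\![t]\!]$ and $[\![u]\!]$ yields, inside the host, a derivation of $t=u$. For the undecorated standard model, internal injectivity is unprovable [17, Theorem 1].

## 8 Discussion

### 8.1 What the Translation Computes

An axiom is interpreted by reflecting a code. The translation therefore does not give univalence new reduction rules. Indeed it cannot, since it reflects definitional equality. The carrier of $\mathbb N$ contains stuck elements $\mathsf{ne}\,c$ as well as numerals. To obtain a numeral from a closed term, one decodes it and evaluates in $\mathcal M$. This is possible whenever $\mathcal M$ comes with such an evaluation function. Theorem 2 asks only for consistency and does not supply one.

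### 8.2 Range of the Construction

The equations made strict are those which the standard model inherits from the host. The method handles arbitrary axioms, but says nothing about extensions by new definitional equations. The η-laws of the host are used throughout Section 6. Its inductive families are used for shapes and carriers, and only their ordinary eliminators are needed.

The proofs in this paper have not been checked in a proof assistant.

## 9 Conclusions

We showed that the definitional equalities of the standard model can be transferred to any setoid model of type theory, inside plain intensional type theory. The existence of a syntactic model for a list of axioms thereby becomes a question of provable consistency, and univalence has one.

It remains to be seen whether the construction is efficient enough for formalised metatheory, and which extensions by equations admit a similar criterion.

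## References

1. P. Aczel. The type theoretic interpretation of constructive set theory: inductive definitions. *Logic, Methodology and Philosophy of Science VII*, 1986.
2. T. Altenkirch. Extensional equality in intensional type theory. LICS 1999.
3. T. Altenkirch, S. Boulier, A. Kaposi, N. Tabareau. Setoid type theory: a syntactic translation. MPC 2019.
4. T. Altenkirch, S. Boulier, A. Kaposi, C. Sattler, F. Sestini. Constructing a universe for the setoid model. FoSSaCS 2021.
5. B. Aydemir, A. Charguéraud, B. Pierce, R. Pollack, S. Weirich. Engineering formal metatheory. POPL 2008.
6. U. Berger, H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. LICS 1991.
7. J.-P. Bernardy, P. Jansson, R. Paterson. Proofs for free: parametricity for dependent types. *J. Functional Programming*, 2012.
8. S. Boulier, P.-M. Pédrot, N. Tabareau. The next 700 syntactical models of type theory. CPP 2017.
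9. C. Cohen, T. Coquand, S. Huber, A. Mörtberg. Cubical type theory: a constructive interpretation of the univalence axiom. TYPES 2015.
10. T. Coquand. Canonicity and normalization for dependent type theory. *Theoretical Computer Science*, 2019.
11. T. Coquand, S. Huber, C. Sattler. Canonicity and homotopy canonicity for cubical type theory. *Logical Methods in Computer Science*, 2022.
12. S. Feferman. Arithmetization of metamathematics in a general setting. *Fundamenta Mathematicae*, 1960.
13. H. Friedman. Equality between functionals. *Logic Colloquium*, Lecture Notes in Mathematics 453, 1975.
14. M. Hofmann. *Extensional Concepts in Intensional Type Theory*. PhD thesis, Edinburgh, 1995.
15. M. Hofmann. Semantical analysis of higher-order abstract syntax. LICS 1999.
16. G. Jaber, G. Lewertowski, P.-M. Pédrot, M. Sozeau, N. Tabareau. The definitional side of the forcing. LICS 2016.
17. A. Kaposi, A. Kovács, N. Kraus. Shallow embedding of type theory is morally correct. MPC 2019.
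18. A. Kaposi, L. Pujet. Type theory in type theory using a strictified syntax. ICFP 2025.
19. S. Orey. Relative interpretations. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik*, 1961.
20. E. Palmgren. From type theory to setoids and back. *Mathematical Structures in Computer Science*, 2022.
21. P.-M. Pédrot. Russian constructivism in a prefascist theory. LICS 2020.
22. P.-M. Pédrot, N. Tabareau. Failure is not an option: an exceptional type theory. ESOP 2018.
23. A. M. Pitts. Setoids in intensional type theory. arXiv:2607.23671, 2026.
24. M. Rathjen. Proof theory of constructive systems: inductive types and univalence. In *Feferman on Foundations*, Springer, 2017.
25. N. Tabareau, É. Tanter, M. Sozeau. The marriage of univalence and parametricity. *J. ACM*, 2021.
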